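\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A plane cubic and the filtrations of the homology of real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

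\begin{abstract}
Heller and Voineagu disproved Teh's conjecture that reduced Lawson homology recovers the niveau filtration on the homology of a real variety. We give a proof in a few lines, directly from the definitions: the conjecture fails for a plane cubic with two real components. We also determine the niveau filtration on homology by triangulating the real points, and give counterexamples with connected real locus in every dimension at least two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective real variety. Teh \cite{Teh:real} attaches to $X$ its reduced Lawson homology groups $RL_qH_n(X)$, together with homomorphisms
$$
cyc_{q,n}:RL_qH_n(X)\to H_n(X(\R);\Z/2),\qquad 0\leq q\leq n,
$$
whose images filter the target. A second filtration of the same group is the niveau filtration
$$
N_pH_n(X(\R);\Z/2)=\sum_{\dim V\leq p}\im\bigl(H_n(V(\R);\Z/2)\to H_n(X(\R);\Z/2)\bigr),
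$$
where $V$ runs over the closed real subvarieties of $X$. Guided by a conjecture of Friedlander and Mazur for complex varieties \cite{FM:filt}, Teh proposed that the two filtrations agree.

\begin{conjecture}[{\cite[Conjecture 7.9]{Teh:real}}]\label{tco}
For every smooth projective real variety $X$ and all $0\leq q\leq n$, the image of $cyc_{q,n}$ equals $N_{2n-q}H_n(X(\R);\Z/2)$.
\end{conjecture}

The main theorem of Heller and Voineagu \cite[Theorem 1.2]{HV:filt} is that this statement is false. We prove their theorem in the following form.

\begin{theorem}\label{main}
Conjecture \ref{tco} fails, with $q=n=1$, for the smooth cubic $E\subseteq\P^2_\R$ defined by $y^2z=x^3-xz^2$.
\end{theorem}

The only earlier disproof we know is that of \cite{HV:filt}, and it has two parts. The niveau filtration is shown to be trivial, by means of duality, the coniveau spectral sequence and local vanishing theorems for morphic cohomology. A decomposition of the reduced cycle spaces of a blow-up, extending work of Sch\"ulting \cite{S:reelle}, then shows that $cyc_{2,2}$ is not onto for the blow-up of $\P^3$ along $E$.

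Thus the curve $E$, and the comparison of $RL_1H_1(E)$ with $H_1(E(\R);\Z/2)$, are taken from \cite[Example 5.2]{HV:filt}, where they are the input to the blow-up formula. Our observation is that for $q=n=\dim X$ one may take $V=X$ in the niveau filtration. The center of the blow-up is therefore a counterexample itself, and both parts of the earlier argument can be dropped. The resulting proof quotes no theorem about cycle spaces. It does not even use the construction of $cyc_{1,1}$, since it only counts the elements of the source and of the target.

Conjecture \ref{tco} places no condition on $X(\R)$. However, some other statements in \cite{Teh:real} assume that $X(\R)$ is connected, and \cite[Proposition 5.3]{HV:filt} provides connected examples of each dimension $N\geq 3$, failing for $2\leq q=n\leq N-1$. Counting gives these as well, and a slightly larger range.

\begin{theorem}\label{conn}
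For every $N\geq 2$ there is a smooth projective geometrically irreducible real variety $X$ of dimension $N$, with $X(\R)$ nonempty and connected, for which Conjecture \ref{tco} fails whenever $1\leq q=n\leq N-1$. If $N\geq3$ and only the range $2\leq q=n\leq N-1$ is required, then $X$ can be chosen rational.
\end{theorem}

Section \ref{prelim} recalls the definitions, and Theorem \ref{main} is proved at the start of Section \ref{filt}. Everything after that proof serves only Theorem \ref{conn}. We do not reprove the other results of \cite{HV:filt}, such as the triviality of the niveau filtration on $RL_qH_n$ for $q>0$.

\section{Preliminaries}\label{prelim}

Varieties and subvarieties are allowed to be reducible. For a projective real variety $X$, let $\mcal{Z}_q(X_\C)$ be the free abelian group on the irreducible $q$-dimensional closed subvarieties of $X_\C$, topologized by means of Chow varieties. Complex conjugation $\alpha\mapsto\overline{\alpha}$ defines an action of $G=\Z/2$ on this group. The invariant subgroup $\mcal{Z}_q(X_\C)^G$ contains the subgroup of \emph{averaged} cycles $\mcal{Z}_q(X_\C)^{av}=\{\alpha+\overline{\alpha}\mid \alpha\in\mcal{Z}_q(X_\C)\}$.

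\begin{definition}[\cite{Teh:real}]\label{def}
The group of \emph{reduced $q$-cycles} and the \emph{reduced Lawson homology} of $X$ are
$$
\mcal{R}_q(X)=\mcal{Z}_q(X_\C)^G/\mcal{Z}_q(X_\C)^{av},\qquad RL_qH_n(X)=\pi_{n-q}\mcal{R}_q(X).
$$
\end{definition}

\section{Filtrations in homology}\label{filt}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $x^3-x$ has three distinct real roots. So $E$ is smooth and geometrically irreducible, and $E(\R)$ consists of two circles: one lies over $-1\leq x\leq 0$, and the other lies over $x\geq 1$ and passes through the point at infinity. Taking $V=E$ in the definition of the niveau filtration gives
$$
N_1H_1(E(\R);\Z/2)=H_1(E(\R);\Z/2)=(\Z/2)^2.
$$
The only irreducible curve in $E_\C$ is $E_\C$ itself. Hence the invariant $1$-cycles form the group $\Z\cdot[E_\C]$, the averaged ones form $2\Z\cdot[E_\C]$, and $\mcal{R}_1(E)=\Z/2$. Thus $RL_1H_1(E)=\pi_0\mcal{R}_1(E)$ has at most two elements, and its image under $cyc_{1,1}$ cannot be a group with four.
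\end{proof}

\begin{remark}\label{top}
In the same way $\mcal{R}_d(X)=\Z/2$ for every geometrically irreducible projective $X$ of dimension $d$. If $X$ is also smooth and $X(\R)$ is disconnected, the conjecture therefore fails for $q=n=d$. The varieties $E\times\P^{d-1}$ are examples in all dimensions $d\geq 1$.
\end{remark}

Below the top degree the niveau filtration needs an argument. The next statement is a case of \cite[Proposition 4.8]{HV:filt}; see also \cite[Theorem 19.2]{Sch:ret} for a related result on sheaves. We obtain it from two standard facts. A compact semi-algebraic set has a finite semi-algebraic triangulation \cite[Theorem 9.2.1]{BCR:rag}, and a semi-algebraic set has the same dimension as its Zariski closure \cite[\S 2.8]{BCR:rag}.

\begin{proposition}\label{niveau}
If $X$ is a projective real variety, then $N_pH_n(X(\R);\Z/2)$ is zero for $p<n$ and is all of $H_n(X(\R);\Z/2)$ for $p\geq n$.
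\end{proposition}
\begin{proof}
If $\dim V<n$, then $V(\R)$ is a polyhedron of dimension less than $n$ and has no homology in degree $n$. For the second claim, triangulate $X(\R)$ semi-algebraically. Let $S$ be the $n$-skeleton and $V\subseteq X$ its Zariski closure. Then $\dim V\leq n$, and the surjection $H_n(S;\Z/2)\to H_n(X(\R);\Z/2)$ factors through $H_n(V(\R);\Z/2)$.
\end{proof}

Put
$$
r_q(X)=\dim_{\Z/2}RL_qH_q(X),\qquad b_q(X)=\dim_{\Z/2}H_q(X(\R);\Z/2),
$$
with both numbers taken to be zero for $q<0$. Proposition \ref{niveau} has the following immediate consequence.

\begin{corollary}\label{count}
For a smooth projective real variety $X$, the equality in Conjecture \ref{tco} holds if and only if $cyc_{q,n}$ is onto. In particular it fails for $n=q$ whenever $r_q(X)<b_q(X)$.
\end{corollary}

\section{Products and connected examples}\label{examples}

In this section we bound $r_q$ using Chow groups and deduce Theorem \ref{conn}. We need one basic property of the topology on cycle spaces: flat pull-back and push-forward along morphisms of projective varieties are continuous \cite{F:chow}. For real morphisms these operations commute with conjugation, so they induce homomorphisms between the groups $\pi_0\mcal{R}_*$.

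\begin{proposition}\label{chow}
Let $X$ be a projective real variety.
\begin{enumerate}
\item Sending a cycle to its class gives a surjection $CH_q(X)\to RL_qH_q(X)$.
\item We have $r_0(X)\leq b_0(X)$.
\item Suppose that $r_j(X)\leq b_j(X)$ for all $j$, with strict inequality for $j=k$. Then $r_q(X\times\P^m)<b_q(X\times\P^m)$ for $k\leq q\leq k+m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This is well known. The group of $q$-cycles on the $\R$-scheme $X$ is $\mcal{Z}_q(X_\C)^G$, which maps onto $\pi_0\mcal{R}_q(X)$. Rational equivalence is generated by the differences of fibers $W_0-W_\infty$, where $W\subseteq X\times\P^1$ is integral of dimension $q+1$ and dominates $\P^1$ \cite[Proposition 1.6]{Ful}. Such a $W$ is flat over $\P^1$, so $t\mapsto W_t$, for $t\in[0,\infty]$, is a path of invariant cycles from $W_0$ to $W_\infty$.

(2) The group $\mcal{R}_0(X)$ is generated by real points, and two points in the same component of $X(\R)$ are joined by a path.

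(3) By the projective bundle theorem \cite[Theorem 3.3]{Ful}, $CH_q(X\times\P^m)$ is generated by the cycles $\alpha\times\P^i$, where $0\leq i\leq m$ and $\alpha$ is a $(q-i)$-cycle on $X$. The map $\alpha\mapsto\alpha\times\P^i$ is a flat pull-back followed by a push-forward, so it passes to $RL_{q-i}H_{q-i}(X)$. Using (1) and the K\"unneth formula we get
$$
r_q(X\times\P^m)\leq\sum_{i=0}^m r_{q-i}(X)<\sum_{i=0}^m b_{q-i}(X)=b_q(X\times\P^m).
$$
The middle inequality is strict because the index $k$ occurs in the sums.
\end{proof}

Our first example is the Weil restriction of a complex elliptic curve. Such surfaces and their algebraic homology classes were studied by Huisman \cite{Hui}, and we claim no novelty for the computation of divisors that follows.

\begin{example}\label{weil}
Let $\theta=\sqrt[3]{2}$, $\tau=\theta+i$ and $\Lambda=\Z+\Z\tau$. Put $F=\C/\Lambda$ and $\overline{F}=\C/\overline{\Lambda}$. The Weil restriction of $F$ is a smooth projective real surface $A$ with $A_\C=F\times\overline{F}$, on which conjugation acts by $(z,w)\mapsto(\overline{w},\overline{z})$. Its real locus $\{(z,\overline{z})\}$ is a torus, so $(b_0,b_1,b_2)=(1,2,1)$. Proposition \ref{chow}(2) and Remark \ref{top} give $r_0(A)\leq1$ and $r_2(A)\leq 1$. We show that $r_1(A)=0$.

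First, every morphism $F\to\overline{F}$ is constant. Indeed, up to translation it is multiplication by some $\lambda$ with $\lambda\Lambda\subseteq\overline{\Lambda}$. Write $\lambda=a+b\overline{\tau}$ and $\lambda\tau=c+d\overline{\tau}$ with $a,b,c,d\in\Z$, so that
$$
a\tau+b(\theta^2+1)=c+d\overline{\tau}.
$$
The imaginary parts give $a=-d$. As $1,\theta,\theta^2$ are linearly independent over $\Q$, the real parts give $b=0$ and $a=d$. Hence $\lambda=0$.

Now let $D$ be an invariant divisor on $A_\C$. Since $\Pic^0(\overline{F})\cong\overline{F}$, the isomorphism class of $\mcal{O}(D)|_{\{z\}\times\overline{F}}$ does not depend on $z\in F$. The see-saw theorem \cite[\S 5]{Mum} then gives a linear equivalence $D\sim u\times\overline{F}+F\times v$, for divisors $u$ on $F$ and $v$ on $\overline{F}$. Conjugating, we also have $D\sim\overline{v}\times\overline{F}+F\times\overline{u}$, and restriction to $\{0\}\times\overline{F}$ shows that $v\sim\overline{u}$. With $\alpha=u\times\overline{F}$ we may therefore write
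$$
D=\alpha+\overline{\alpha}+\divisor(f),\qquad f\in\C(A)^*.
$$
The divisor of $f$ is invariant, so $\overline{f}$ is a constant multiple of $f$. The real functions $f+\overline{f}$ and $i(f-\overline{f})$ are then constant multiples of $f$, and they are not both zero. So $f$ can be chosen in $\R(A)^*$. Thus $D$ is rationally equivalent over $\R$ to an averaged cycle, and $r_1(A)=0$ by Proposition \ref{chow}(1).
\end{example}

The second example is the threefold of \cite[Example 5.2]{HV:filt}, treated here by counting.

\begin{example}\label{blowup}
Let $\pi:Y\to\P^3$ be the blow-up along $E\subseteq\P^2\subseteq\P^3$. Write $\iota:D\to Y$ for the inclusion of the exceptional divisor and $p:D\to E$ for its projection. The map $Y(\R)\to\P^3(\R)$ is a closed surjection with connected fibers, so $Y(\R)$ is a connected closed $3$-manifold. Hence $r_j(Y)\leq 1=b_j(Y)$ for $j=0,3$.

The classical blow-up formula \cite[\S 6.7]{Ful} says that $CH_j(Y)$ is generated by the cyclic group $\pi^*CH_j(\P^3)$ together with $\iota_*p^*CH_{j-1}(E)$. By Proposition \ref{chow}(1) we get $r_j(Y)\leq 1+r_{j-1}(E)$, and so
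$$
r_1(Y)\leq 3,\qquad r_2(Y)\leq 2.
$$

Choose points $e_1,e_2$, one on each circle of $E(\R)$. For $j=1,2$ let $C_j\subseteq Y(\R)$ be the circle lying over $e_j$, and let $S_j$ be the component of $D(\R)$ containing it. Let $C_0$ and $S_0$ be the preimages in $Y(\R)$ of a general real line and a general real plane. Then $C_j\cap S_k=\emptyset$ for $j\neq k$. Modulo $2$ we have $C_0\cdot S_0=1$. We also have $C_j\cdot S_j=C_j\cdot D(\R)=1$ for $j=1,2$, because $\mcal{O}(D)$ has degree $-1$ on the fibers of $p$. The intersection matrix is the identity, so $b_1(Y)\geq 3$ and $b_2(Y)\geq 3$. Thus $r_j(Y)\leq b_j(Y)$ for all $j$, with strict inequality for $j=2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{conn}]
Take $X=A\times\P^{N-2}$ for the first statement and the rational variety $X=Y\times\P^{N-3}$ for the second. Both are smooth, projective and geometrically irreducible, with nonempty connected real locus. Proposition \ref{chow}(3), applied with $k=1$ and $k=2$ respectively, gives $r_q(X)<b_q(X)$ for $k\leq q\leq N-1$. Now apply Corollary \ref{count}.
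\end{proof}

\end{document}
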